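\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RN}{{\bf R}^n}
\newcommand{\ZN}{{\bf Z}^n}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\WKP}{W^k_p(\RN)}
\newcommand{\FS}{F^s_{pq}(\RN)}
\newcommand{\BS}{B^s_{pq}(\RN)}
\newcommand{\tf}{\tilde f}
\newcommand{\bA}{{\bf A}}
\newcommand{\bK}{{\bf K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PR}{\operatorname{Pr}}
\newcommand{\Ex}{\operatorname{Ext}}
\newcommand{\pf}{\par\noindent{\bf Proof.} }
\newcommand{\bx}{\hfill$\Box$\par\medskip}
\newcommand{\SECT}[1]{\refstepcounter{section}%
\begin{center}{\bf \thesection. #1}\end{center}\nopagebreak}

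\begin{document}

\begin{center}
{\large\bf Successive polynomial corrections and traces\\[2mm]
of spaces of smooth functions on regular subsets of $\RN$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\renewcommand{\thefootnote}{}
\footnotetext{{\it Math Subject Classification} 46E35}}

\begin{abstract}
We give a short proof of Shvartsman's description of the traces of
$\WKP$, $\FS$ and $\BS$ on regular subsets of $\RN$, in the full range
of parameters. The extension is the limit of a one-line recursion on
uniform grids. No Whitney decomposition, reflected quasi-cubes or
covering arguments enter the construction.
\end{abstract}

\SECT{Definitions and main results.}

This paper is concerned with the question of when a function given on a
subset $S$ of $\RN$ extends to a Sobolev, Triebel--Lizorkin or Besov
function on the whole space. For regular sets the question was answered
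by Shvartsman \cite{Sh}. Our aim is a simpler proof of his three
theorems.

Distances are taken in the norm $|x|:=\max_i|x_i|$, and a cube is a set
$Q(x,r):=\{y:|y-x|\le r\}$. We write $|A|$ for the Lebesgue measure of
$A$. For a function space $X$ on $\RN$, the trace space $X|_S$ consists
of those $f$ which agree a.e.\ on $S$ with some $F\in X$, and
$\|f\|_{X|_S}$ is the infimum of $\|F\|_X$ over all such $F$.

\begin{definition}
A nonempty measurable set $S\subset\RN$ is called regular, with
constants $\theta_S\ge1$ and $\delta_S>0$, if
$|Q(y,r)|\le\theta_S|Q(y,r)\cap S|$ whenever $y\in S$ and
$0<2r\le\delta_S$.
\end{definition}

Let $k\ge1$ be an integer and let $\Pc_{k-1}$ be the space of
polynomials of degree less than $k$. All three descriptions are stated
in terms of the {\it local approximations}
$$
\Ec_k(f;Q)_{L_u(S)}:=|Q|^{-1/u}\inf_{P\in\Pc_{k-1}}
\|f-P\|_{L_u(Q\cap S)},\qquad 1\le u\le\infty .
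$$
For $S=\RN$ we write simply $\Ec_k(f;Q)_{L_u}$.

We start with Sobolev spaces. Put
$$
f^\sharp_{k,S}(x):=\sup_{r>0}r^{-k}\,\Ec_k(f;Q(x,r))_{L_1(S)},
\qquad x\in S.
$$

\begin{theorem}[{\cite[Theorem 1.2]{Sh}}]\label{TW}
Suppose that $S$ is regular, $1<p\le\infty$ and $f\in L_p(S)$. Then
$f\in\WKP|_S$ exactly when $f^\sharp_{k,S}\in L_p(S)$, and
$$
\|f\|_{\WKP|_S}\approx\|f\|_{L_p(S)}+\|f^\sharp_{k,S}\|_{L_p(S)} .
$$
The implied constants depend only on $n,k,p,\theta_S,\delta_S$.
\end{theorem}

The case $S=\RN$ is a theorem of Calder\'on \cite{C}, which we shall
not need to assume. Theorem \ref{TW} is one of the ingredients in the
characterization of Sobolev extension domains by Haj\l asz, Koskela and
Tuominen \cite{HKT1}.

Next we consider Triebel--Lizorkin spaces. Let $0<s<k$, $1<p<\infty$,
$1\le q\le\infty$, and put
$$
N_F(f;S):=\|f\|_{L_p(S)}+\left\|\left(\int_0^1
\big(t^{-s}\Ec_k(f;Q(\cdot,t))_{L_1(S)}\big)^q\,\frac{dt}{t}
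\right)^{1/q}\right\|_{L_p(S)} .
$$
Here and below, $q=\infty$ means the supremum over $0<t\le1$. As in
\cite{Sh}, we use the description of $\FS$ due to Dorronsoro, Seeger
and Triebel (see \cite{See} and \cite[p.~51 and Section 3.5.1]{T}): a
function $G\in L_p(\RN)$ lies in $\FS$ if and only if
$N_F(G;\RN)<\infty$, and
\begin{equation}\label{FRN}
\|G\|_{\FS}\approx N_F(G;\RN).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{Sh}}]\label{TF}
Suppose that $S$ is regular, $0<s<k$, $1<p<\infty$, $1\le q\le\infty$
and $f\in L_p(S)$. Then $f\in\FS|_S$ exactly when $N_F(f;S)<\infty$,
and
$$
\|f\|_{\FS|_S}\approx N_F(f;S).
$$
The implied constants depend only on $n,k,s,p,q,\theta_S,\delta_S$.
\end{theorem}

For Besov spaces, let $0<s<k$, $1\le u\le p\le\infty$, $0<q\le\infty$,
and put
$$
N_{B,u}(f;S):=\|f\|_{L_p(S)}+\left(\int_0^1
\big(t^{-s}\|\Ec_k(f;Q(\cdot,t))_{L_u(S)}\|_{L_p(S)}\big)^q\,
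\frac{dt}{t}\right)^{1/q}.
$$
By a theorem of Brudnyi \cite{Br} (see also \cite[Section 3.5.1]{T}), a
function $G\in L_p(\RN)$ lies in $\BS$ if and only if
$N_{B,u}(G;\RN)<\infty$, and
\begin{equation}\label{BRN}
\|G\|_{\BS}\approx N_{B,u}(G;\RN).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.6]{Sh}}]\label{TB}
Suppose that $S$ is regular, $0<s<k$, $1\le u\le p\le\infty$,
$0<q\le\infty$ and $f\in L_p(S)$. Then $f\in\BS|_S$ exactly when
$N_{B,u}(f;S)<\infty$, and
$$
\|f\|_{\BS|_S}\approx N_{B,u}(f;S).
$$
The implied constants depend only on $n,k,s,p,q,\theta_S,\delta_S$.
\end{theorem}

The proof in \cite{Sh} attaches to each Whitney cube of the complement
of $S$ a ``reflected quasi-cube'' inside $S$, in such a way that these
sets have bounded overlap. It then estimates the local approximations
of the resulting Whitney extension on every cube of $\RN$. Two separate
arguments finish the proof, one with generalized sharp maximal
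functions and one with packings and the Besicovitch theorem.

Ihnatsyeva and V\"ah\"akangas \cite{IV} adapted this construction to
$d$-sets with $n-1<d<n$. Earlier, Rychkov \cite{R} had constructed
linear extension operators for the $F$- and $B$-scales. More is known
for smoothness at most one. There a Whitney extension can be estimated
by maximal functions without quasi-cubes \cite{HKT2,HIT,FKM}, and much
thinner sets have been treated by Saksman and Soto \cite{SS}, Tyulenev
\cite{Ty} and Chikalov \cite{Ch}. These first order results do not
cover $k\ge2$ in Theorem \ref{TW} or $s\ge1$ in the other two theorems.

Our proof runs as follows. In Section 2 we glue least squares
polynomials of $f$ over a uniform grid of mesh comparable to $2^{-j}$.
This gives a smooth function $T_jf$ supported near $S$. In Section 3 we
put
$$
F_{-1}:=0,\qquad F_j:=T_jf+(1-T_j1)F_{j-1},\qquad
\Ex f:=\lim_{j\to\infty}F_j .
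$$
The correction $F_j-F_{j-1}$, $j\ge1$, vanishes when $f\in\Pc_{k-1}$,
so it is controlled by the local approximations of $f$ at the single
scale $2^{-j}$. For $s<k$ the corrections are summed by a geometric
series. For Sobolev spaces there is nothing to sum at the top order,
since near each point $F_j$ involves only two consecutive scales. This
is why no overlap between different scales has to be controlled. These
observations make up Theorem \ref{MAIN}, from which the three trace
theorems are derived in Sections 4 and 5.

The ingredients have a history. Obtaining an extension as a weak limit
of corrections on finer and finer scales is Tyulenev's idea \cite{Ty}.
He works with constants and first order spaces, and our recursion is a
polynomial version of his scheme. Series of differences between
consecutive scales are used for extension in \cite{SS}, and are
classical in the theory of Besov spaces \cite{DP}. The use of least
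squares polynomials goes back to Brudnyi (see
\cite[Proposition 3.4]{Sh}). What we add is the observation that this
recursion yields the three theorems, for every $k$, from one elementary
estimate.

Apart from (\ref{FRN}) and (\ref{BRN}), which do not involve $S$, we
quote only Lebesgue's differentiation theorem, the Poincar\'e
inequality and the scalar Hardy--Littlewood maximal theorem.

\begin{remark}
{\rm The operator $\Ex$ is linear and is the same in all three
theorems, so we also recover \cite[Remark 1.7]{Sh}. If it is built from
projections onto $\Pc_{m-1}$, the proofs apply unchanged to every
$k\le m$, with constants depending also on $m$. The operator differs
from that of \cite{Sh}, and we make no claim about the auxiliary
properties established there, such as boundedness on $L_1$.}
\end{remark}

\SECT{Uniform grids and a family of associated smoothing operators.}

From now on $S$ is a regular set, not necessarily closed, and
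$d(x):=\dist(x,S)$. Functions on $S$ are extended by zero when
necessary, and $\|\cdot\|_p$ is the norm of $L_p(\RN)$. The letters
$C,c$ denote positive constants depending only on
$n,k,\theta_S,\delta_S$ and, in Sections 4 and 5, on $s,p,q$. We put
$$
A_jw(x):=\frac1{|Q(x,2^{-j})|}\int_{Q(x,2^{-j})}w,\qquad
Mw(x):=\sup_{r>0}\frac1{|Q(x,r)|}\int_{Q(x,r)}|w| .
$$
Each $A_j$ is symmetric and is a contraction on $L_p(\RN)$,
$1\le p\le\infty$. The operator $M$ is bounded on $L_p(\RN)$ for
$1<p\le\infty$, see \cite{St1}. The Poincar\'e inequality
\cite[Section 1.1.11]{M} states that for $Q=Q(x,r)$ and
$G\in W^k_1(Q)$
\begin{equation}\label{POI}
\Ec_k(G;Q)_{L_1}\le C\,r^k\,\frac1{|Q|}\int_Q|\nabla^kG|,\qquad
|\nabla^kG|:=\sum_{|\alpha|=k}|D^\alpha G| .
\end{equation}

If $d(x)<r$, then $Q(x,r+h)$ contains a cube $Q(y,h)$ with $y\in S$.
Regularity therefore gives
\begin{equation}\label{REG}
|Q(x,r+h)\cap S|\ge c\,h^n\qquad\text{if }d(x)<r\text{ and }0<h\le1,
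\end{equation}
with $c=\theta_S^{-1}\min\{1,\delta_S\}^n$.

Let $A$ be a bounded set of positive measure and let $f\in L_1(A)$. We
denote by $\PR_Af$ the unique element of $\Pc_{k-1}$ such that
$\int_A(f-\PR_Af)P=0$ for all $P\in\Pc_{k-1}$. The map $\PR_A$ is
linear and fixes $\Pc_{k-1}$. The next lemma is a standard consequence
of the Brudnyi--Ganzburg inequality \cite{BG}. We include a direct
proof.

\begin{lemma}\label{PROJ}
If $A\subset Q=Q(z,r)$ and $|A|\ge\lambda|Q|$ with $\lambda>0$, then
$$
\sup_Q|D^\alpha\PR_Af|\le C(n,k,\lambda)\,r^{-|\alpha|-n}\int_A|f|,
\qquad|\alpha|\le k.
$$
\end{lemma}
\pf
By scaling we may take $Q=Q(0,1)$. Put
$\|P\|_*:=\max_{|\alpha|\le k}\sup_Q|D^\alpha P|$. We claim that
$\|P\|_*^2\le C(n,k,\lambda)\int_AP^2$ for $P\in\Pc_{k-1}$.

If not, there are sets $E_i\subset Q$ with $|E_i|\ge\lambda|Q|$ and
polynomials $P_i\in\Pc_{k-1}$ with $\|P_i\|_*=1$ such that
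$\int_{E_i}P_i^2\to0$. Along a subsequence, $P_i$ converges uniformly
on $Q$ to a polynomial $P\ne0$, and so $\int_{E_i}P^2\to0$. The zero
set of $P$ is null, so $|\{x\in Q:|P(x)|\le\eta\}|\le\lambda|Q|/2$ for
some $\eta>0$. Then $\int_{E_i}P^2\ge\eta^2\lambda|Q|/2$ for all $i$, a
contradiction.

For $R=\PR_Af$ the claim gives
$\|R\|_*^2\le C\int_AR^2=C\int_AfR\le C\|R\|_*\int_A|f|$.
\bx

Fix $\varphi\in C^\infty(\RN)$, with compact support in the open cube
$(-1,1)^n$, such that $\sum_{m\in\ZN}\varphi(\cdot-m)=1$. For $j\ge0$
put
$$
h_j:=2^{-j-4},\qquad U_j:=\{x:d(x)<4h_j\},\qquad
\Lambda_j:=\{z\in h_j\ZN:d(z)<3h_j\}.
$$
The sets $U_j$ are open, decrease with $j$ and contain $S$. For $f$
integrable on bounded subsets of $S$ we define
$$
T_jf:=\sum_{z\in\Lambda_j}\varphi\Big(\frac{\cdot-z}{h_j}\Big)
\PR_{Q(z,4h_j)\cap S}f,\qquad
\psi_j:=T_j1=\sum_{z\in\Lambda_j}\varphi\Big(\frac{\cdot-z}{h_j}\Big).
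$$

\begin{lemma}\label{TJ}
{\rm(a)} The functions $T_jf$ and $\psi_j$ are smooth, and their
supports lie in $U_j$.

{\rm(b)} $T_jP=\psi_jP$ for $P\in\Pc_{k-1}$, and $\psi_j=1$ on
$U_{j+1}$.

{\rm(c)} For $|\alpha|\le k$ and $x\in\RN$ we have
$|D^\alpha\psi_j(x)|\le C2^{j|\alpha|}$ and
$$
|D^\alpha T_jf(x)|\le C\,2^{j|\alpha|}\,2^{jn}
\int_{Q(x,5h_j)\cap S}|f| .
$$
\end{lemma}
\pf
Near a given point $x$, only the grid points $z$ with $|z-x|<h_j$
contribute to the sums, and there are at most $2^n$ of them. If one of
them belongs to $\Lambda_j$, then $d(x)<4h_j$. This gives (a). If
$x\in U_{j+1}$, that is, $d(x)<2h_j$, then all of them belong to
$\Lambda_j$. Since the projections fix $\Pc_{k-1}$, this gives (b).

Finally, for such $z\in\Lambda_j$ we have
$x\in Q(z,4h_j)\subset Q(x,5h_j)$, and $|Q(z,4h_j)\cap S|\ge ch_j^n$ by
(\ref{REG}). So (c) follows from Lemma \ref{PROJ} and the Leibniz rule.
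\bx

\SECT{The extension operator and its local approximation properties.}

Let $f\in L_p(S)$, $1\le p\le\infty$. We put $F_{-1}:=0$ and
$$
F_j:=T_jf+(1-\psi_j)F_{j-1},\qquad g_j:=F_j-F_{j-1},\qquad j\ge0 .
$$
These functions are smooth and depend linearly on $f$. By Lemma
\ref{TJ}(b),
\begin{equation}\label{FT}
F_j=T_jf\quad\text{on }U_{j+1}.
\end{equation}
Since $g_j=T_jf-\psi_jF_{j-1}$ and $\supp\psi_j\subset U_j$, it follows
that
\begin{equation}\label{GJ}
g_0=T_0f,\qquad g_j=T_jf-\psi_jT_{j-1}f\quad(j\ge1),\qquad
\supp g_j\subset U_j .
\end{equation}
We measure $f$ by the functions
$$
e_0(y):=|f(y)|,\qquad e_j(y):=\Ec_k(f;Q(y,2^{-j}))_{L_1(S)}
\quad(j\ge1),\qquad y\in S,
$$
which are set equal to zero outside $S$.

\begin{theorem}\label{MAIN}
{\rm(i)} $F_J\to f$ a.e.\ on $S$ as $J\to\infty$.

{\rm(ii)} $|D^\alpha g_j|\le C\,2^{j|\alpha|}A_je_j$ on $\RN$, for
$j\ge0$ and $|\alpha|\le k$.

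{\rm(iii)} $|\nabla^kF_J|\le C\sup_{j\ge0}2^{jk}A_je_j$ on $\RN$, for
$J\ge0$.
\end{theorem}
\pf
(i) Let $x\in S$. By (\ref{FT}) and Lemma \ref{TJ}(b),(c),
$$
|F_J(x)-f(x)|=|T_J(f-f(x))(x)|\le C\,2^{Jn}
\int_{Q(x,5h_J)\cap S}|f(y)-f(x)|\,dy .
$$
This tends to zero if $x$ is a Lebesgue point of the zero extension of
$f$.

(ii) For $j=0$ the estimate follows from Lemma \ref{TJ}(c), as
$5h_0<1$. Let $j\ge1$. By (\ref{GJ}) it suffices to consider
$x\in U_j$. Put
$$
\mu:=\inf_{P\in\Pc_{k-1}}2^{jn}\int_{Q(x,10h_j)\cap S}|f-P| .
$$
For each $y\in Q(x,5h_j)\cap S$ we have
$Q(x,10h_j)\subset Q(y,2^{-j})$, and hence $\mu\le2^ne_j(y)$. By
(\ref{REG}), these points $y$ form a subset of $Q(x,2^{-j})$ of measure
at least $ch_j^n$. Integrating over this subset, we get
\begin{equation}\label{MU}
\mu\le C\,A_je_j(x).
\end{equation}
Let $P\in\Pc_{k-1}$. On $U_j$ we have $T_{j-1}P=P$ and $T_jP=\psi_jP$,
so that
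\begin{equation}\label{SUB}
g_j=T_j(f-P)-\psi_jT_{j-1}(f-P),\qquad F_{j-1}=P+T_{j-1}(f-P)
\quad\text{on }U_j .
\end{equation}
Apply Lemma \ref{TJ}(c) and the Leibniz rule to the first identity,
noting that $5h_{j-1}=10h_j$, and take the infimum over $P$. The result
is $|D^\alpha g_j(x)|\le C2^{j|\alpha|}\mu$. Together with (\ref{MU})
this proves (ii).

(iii) Since $\nabla^kP=0$, the second identity in (\ref{SUB}) gives in
the same way $|\nabla^kF_{j-1}(x)|\le C2^{jk}\mu$. Adding the bound for
$g_j$, we obtain
\begin{equation}\label{TOP}
|\nabla^kF_j(x)|\le C\,2^{jk}A_je_j(x),\qquad x\in U_j,\quad j\ge1 .
\end{equation}
For $j=0$ this holds at every $x\in\RN$, because $F_0=g_0$.

Now fix $x\in\RN$ and $J$. Let $j$ be the largest index in
$\{1,\dots,J\}$ with $x\in U_j$, and let $j=0$ if there is none. The
functions $g_{j+1},\dots,g_J$ vanish near $x$. Hence $F_J=F_j$ near
$x$, and (\ref{TOP}) applies.
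\bx

\begin{corollary}\label{COR}
Suppose that $\sum_{j\ge0}\|e_j\|_p<\infty$. Then the series
$\tf=\Ex f:=\sum_{j\ge0}g_j$ converges in $L_p(\RN)$, we have $\tf=f$
a.e.\ on $S$, and $\|\tf\|_p\le C\sum_j\|e_j\|_p$. Moreover, for all
$x\in\RN$ and $l\ge0$,
\begin{equation}\label{LOC}
\Ec_k(\tf;Q(x,2^{-l}))_{L_1}\le C\sum_{j\ge0}
\min\{1,2^{(j-l)k}\}\,A_lA_je_j(x).
\end{equation}
\end{corollary}
\pf
Part (ii) of the theorem gives $\|g_j\|_p\le C\|e_j\|_p$. With part
(i), this yields the first three assertions.

Let $Q=Q(x,2^{-l})$. The functional $\Ec_k(\cdot\,;Q)_{L_1}$ is a
continuous seminorm on $L_1(Q)$, so
$\Ec_k(\tf;Q)_{L_1}\le\sum_j\Ec_k(g_j;Q)_{L_1}$. The $j$-th term is at
most $A_l|g_j|(x)$. By (\ref{POI}), it is also at most
$C2^{-lk}A_l|\nabla^kg_j|(x)$. Inserting (ii) into these two bounds
gives (\ref{LOC}).
\bx

\SECT{Maximal functions and averages: proofs of Theorem \ref{TW} and
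Theorem \ref{TF}.}

In all three theorems, necessity rests on the obvious inequality
\begin{equation}\label{RES}
\Ec_k(f;Q)_{L_u(S)}\le\Ec_k(G;Q)_{L_u}\qquad
\text{if }G=f\text{ a.e.\ on }S .
\end{equation}

\noindent{\bf Proof of Theorem \ref{TW}.}
Put $w:=|f|+f^\sharp_{k,S}$ on $S$ and $w:=0$ elsewhere. If $G\in\WKP$
extends $f$, then (\ref{RES}) and (\ref{POI}) give
$w\le|G|+CM(|\nabla^kG|)$ a.e. Hence $\|w\|_p\le C\|G\|_{\WKP}$.

Conversely, let $w\in L_p(\RN)$. We have $2^{jk}e_j\le w$ for all
$j\ge0$. So Corollary \ref{COR} applies, and $F_J\to\tf$ in $L_p(\RN)$.
By Theorem \ref{MAIN}(ii) and (iii),
$$
\|D^\alpha F_J\|_p\le C\sum_{j\ge0}2^{j(|\alpha|-k)}\|w\|_p
\quad(|\alpha|<k),\qquad
\|\nabla^kF_J\|_p\le C\|Mw\|_p .
$$
Thus $\|F_J\|_{\WKP}\le C\|w\|_p$ for every $J$. Since $p>1$, weak$^*$
compactness in $L_p$ shows that $\tf\in\WKP$ and
$\|\tf\|_{\WKP}\le C\|w\|_p$.
\bx

For the other two theorems we rewrite (\ref{LOC}) in terms of
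sequences. Let $0<s<k$ and $\varepsilon:=\min\{s,k-s\}$. On sequences
$w=(w_j)_{j\ge0}$ of nonnegative measurable functions we define
$$
(\bA w)_j:=A_jw_j,\qquad
(\bK w)_l:=\sum_{j\ge0}2^{-\varepsilon|j-l|}w_j .
$$
On numerical sequences, $\bK$ is bounded in $\ell_q$ for every
$0<q\le\infty$. This follows from Young's inequality if $q\ge1$, and
from $(\sum c_j)^q\le\sum c_j^q$ if $q<1$. Put
$$
a_j:=2^{js}e_j,\qquad b_l:=2^{ls}\Ec_k(\tf;Q(\cdot,2^{-l}))_{L_1}.
$$
Since $2^{ls}\min\{1,2^{(j-l)k}\}\le2^{-\varepsilon|j-l|}2^{js}$,
inequality (\ref{LOC}) implies, term by term,
\begin{equation}\label{AKA}
b\le C\,\bA\bK\bA\,a .
\end{equation}

To pass between these sequences and integrals in $t$, note that
enlarging a cube to at most twice its side can decrease a local
$L_1$-approximation by at most the factor $2^n$. Hence
\begin{equation}\label{DIS}
\begin{aligned}
a_j(y)&\le C\,t^{-s}\Ec_k(f;Q(y,t))_{L_1(S)},
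&&2^{-j}\le t\le2^{1-j},\ \ j\ge1,\ \ y\in S,\\
t^{-s}\Ec_k(\tf;Q(x,t))_{L_1}&\le C\,b_l(x),
&&2^{-l-1}\le t\le2^{-l},\ \ l\ge0,\ \ x\in\RN .
\end{aligned}
\end{equation}

The following lemma is the analogue for averages of Stein's inequality
for conditional expectations \cite{St2}. The duality argument is the
standard one, cf.\ \cite{FS}.

\begin{lemma}\label{STEIN}
If $1<p<\infty$ and $1\le q\le\infty$, then $\bA$ is bounded on
$L_p(\ell_q)$.
\end{lemma}
\pf
First let $q\le p$, and let $r\in(1,\infty]$ be the exponent conjugate
to $p/q$. For $v\ge0$ with $\|v\|_r\le1$, Jensen's inequality, the
symmetry of $A_j$ and H\"older's inequality give
$$
\int\sum_j(A_jw_j)^q\,v\le\int\sum_jw_j^q\,A_jv
\le\int\Big(\sum_jw_j^q\Big)Mv\le C\|w\|^q_{L_p(\ell_q)} .
$$
Taking the supremum over $v$ settles this case. If $q>p$, the conjugate
exponents satisfy $1\le q'<p'<\infty$, so $\bA$ is bounded on
$L_{p'}(\ell_{q'})$. Since $\bA$ is symmetric, it is bounded on
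$L_p(\ell_q)$ by duality.
\bx

\noindent{\bf Proof of Theorem \ref{TF}.}
If $G\in\FS$ extends $f$, then $N_F(f;S)\le N_F(G;\RN)\le C\|G\|_{\FS}$
by (\ref{RES}) and (\ref{FRN}).

Conversely, let $N_F(f;S)<\infty$ and put $X:=L_p(\ell_q)$. The first
line of (\ref{DIS}), together with $a_0=|f|$, gives
$\|a\|_X\le CN_F(f;S)$. Since $\|e_j\|_p\le2^{-js}\|a\|_X$, Corollary
\ref{COR} applies, and $\|\tf\|_p\le C\|a\|_X$. Both $\bA$ and $\bK$
are bounded on $X$, so $\|b\|_X\le C\|a\|_X$ by (\ref{AKA}). The second
line of (\ref{DIS}) now gives
$$
N_F(\tf;\RN)\le\|\tf\|_p+C\|b\|_X\le CN_F(f;S).
$$
By (\ref{FRN}), $\tf\in\FS$ and $\|\tf\|_{\FS}\le CN_F(f;S)$.
\bx

\SECT{Traces of Besov spaces: proof of Theorem \ref{TB}.}

By H\"older's inequality, $N_{B,u}(f;S)$ is nondecreasing in $u$. So if
$G\in\BS$ extends $f$, then (\ref{RES}) and (\ref{BRN}) give
$$
N_{B,u}(f;S)\le N_{B,p}(G;\RN)\le C\|G\|_{\BS}.
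$$

For the converse we may assume, by the same monotonicity, that $u=1$.
Let $N_{B,1}(f;S)<\infty$ and put $X:=\ell_q(L_p)$. As before,
$\|a\|_X\le CN_{B,1}(f;S)$ by (\ref{DIS}), and
$\|e_j\|_p\le2^{-js}\|a\|_X$. Hence Corollary \ref{COR} applies, and
$\|\tf\|_p\le C\|a\|_X$.

The operator $\bA$ is a contraction on $X$. The operator $\bK$ is
bounded on $X$, by Minkowski's inequality in $L_p$ and the boundedness
of $\bK$ on $\ell_q$. Thus $\|b\|_X\le C\|a\|_X$ by (\ref{AKA}), and
(\ref{DIS}) gives
$$
N_{B,1}(\tf;\RN)\le\|\tf\|_p+C\|b\|_X\le CN_{B,1}(f;S).
$$
By (\ref{BRN}), $\tf\in\BS$ and $\|\tf\|_{\BS}\le CN_{B,1}(f;S)$.
\bx

\end{document}
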